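\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\SA}{\mathcal{S}_{\mathbb{A}}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Optimal bounds for Fourier multipliers]{Optimal martingale bounds for non-even and complex Fourier multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the martingale lower bound of Ba\~nuelos and Os\c ekowski to Fourier multipliers which need not be real, even, continuous or homogeneous, and show that the new bound is optimal for every prescribed set of values. We also identify the $L^p$ norms of a family of second order Riesz transforms with complex coefficients in $\R^d$. It includes $\mathcal B+\lambda I$ for all $\lambda\in\C$, where $\mathcal B$ is the Beurling--Ahlfors operator.
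\end{abstract}
\maketitle

\section{Introduction}

A Fourier multiplier which takes different values in different directions can imitate a martingale transform. This idea of Bourgain \cite{Bo} was turned into a source of sharp constants by Geiss, Montgomery-Smith and Saksman \cite{GMSS}, and then by Ba\~nuelos and Os\c ekowski \cite{BO} and Yaroslavtsev \cite{Y}, whose lower bounds concern even homogeneous symbols. Our first aim is to find the best dimension-free lower bound of this kind for arbitrary symbols. Our second is to show that it is attained by a class of operators containing both the real second order Riesz transforms of \cite{BO} and the Beurling--Ahlfors operator, whose norm was recently found in \cite{A}.

Throughout, $1<p<\infty$, $p'=p/(p-1)$ and $p^*=\max\{p,p'\}$. For $m\in L^\infty(\R^d)$ we set $\widehat{T_mf}=m\widehat f$ and write $\|T_m\|_p\in[0,\infty]$ for the norm of $T_m$ on complex $L^p(\R^d)$. Recall that $\|T_m\|_p=\|T_m\|_{p'}$. ``Homogeneous'' means positively homogeneous of order $0$.

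For real $b<B$, let $C_{p,b,B}$ be the best constant in $\|\sum v_kdf_k\|_p\le C\|\sum df_k\|_p$, where $f$ is a real martingale and $v$ is a predictable sequence with values in $[b,B]$. Deterministic sequences with values in $\{b,B\}$ give the same constant; see \cite[\S1]{BO}. Burkholder \cite{Bu} proved that $C_{p,-1,1}=p^*-1$, and $c_p=C_{p,0,1}$ is the constant of Choi \cite{C}. We start from the following result.

\begin{theorem}[Ba\~nuelos and Os\c ekowski \cite{BO}]\label{old}
If $m$ is real, even and homogeneous, and takes the values $b<B$ at two orthogonal unit vectors near which it is continuous, then $\|T_m\|_p\ge C_{p,b,B}$. Equality holds for $m(\xi)=\langle\A\xi,\xi\rangle/|\xi|^2$ when $\A$ is a real symmetric matrix with extreme eigenvalues $b$ and $B$.
\end{theorem}

Yaroslavtsev \cite{Y} extended the lower bound to complex symbols which are even, homogeneous and continuous off the origin, replacing $\{b,B\}$ by the range of $m$. He also proved equality for complex diagonal matrices. Evenness cannot simply be deleted from these statements: the symbol $\operatorname{sgn}\xi_1$ takes the values $\pm1$, but its norm is $\cot(\pi/2p^*)$ by \cite{P}, which is less than $p^*-1$ for $p\neq2$. We shall keep track of the \emph{pairs} $(m(\xi),m(-\xi))$, and use transforms with two coefficients at each step.

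Equip $\T^N=(\R/2\pi\mathbb Z)^N$ with normalized measure and the filtration generated by the coordinates $\theta_1,\dots,\theta_N$. A function $f\in L^p(\T^N)$ of mean zero is the sum of its martingale differences $df_1,\dots,df_N$. Let $\Pi_k^+$ and $\Pi_k^-$ be the projections onto the positive and the negative frequencies in $\theta_k$. For $v=((a_k,b_k))_{k=1}^N$ put
$$
v*f=\sum_{k=1}^N\big(a_k\Pi_k^+df_k+b_k\Pi_k^-df_k\big).
$$

\begin{dfn}
For bounded $K\subset\C^2$, let $C_p(K)$ be the least $C\geq 0$ such that $\|v*f\|_p\le C\|f\|_p$ for all $N$, all $v\in K^N$ and all $f\in L^p(\T^N)$ of mean zero. For bounded $A\subset\C$, put $C_p(A)=C_p(\{(a,a):a\in A\})$.
\end{dfn}

Since $v*f$ is linear in $v$, the constant depends only on the closed convex hull of $K$, and $C_p(K+\e K')\le C_p(K)+\e C_p(K')$ for $\e>0$. Every simple martingale starting from $0$ can be realized on some $\T^N$. Hence $C_p(A)$ is the constant for ordinary transforms with coefficients in $A$, as in \cite{Y}. In particular $C_p(\{b,B\})=C_{p,b,B}$, because complexification preserves $L^p$ operator norms.

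\begin{dfn}
We call $(a,b)\in\C^2$ a limit pair of $m\in L^\infty(\R^d)$ if there is a sequence $\omega_n\in\R^d$ such that, for every integer $j\ge1$,
$$
m(\cdot+j\omega_n)\to a\quad\text{and}\quad m(\cdot-j\omega_n)\to b\qquad\text{weak$^*$ in }L^\infty(\R^d).
$$
The closure of the set of limit pairs is denoted by $K(m)$.
\end{dfn}

\begin{theorem}\label{main}
Let $1<p<\infty$.

{\rm(i)} For every $d\geq1$ and every $m\in L^\infty(\R^d)$,
\begin{equation}\label{lower}
\|T_m\|_p\ge C_p(K(m)).
\end{equation}
If $m$ is homogeneous, then $K(m)$ contains the essential range of $\xi\mapsto(m(\xi),m(-\xi))$.

{\rm(ii)} For $K=\{(a_1,b_1),\dots,(a_d,b_d)\}\subset\C^2$ and $t^\pm=\max\{\pm t,0\}$, let
$$
m_K(\xi)=\frac{\sum_{j=1}^d(a_j\xi_j^++b_j\xi_j^-)}{\sum_{j=1}^d|\xi_j|}.
$$
Then $\|T_{m_K}\|_p=C_p(K)$, and equality holds in \eqref{lower}.

{\rm(iii)} For every nonempty compact $K\subset\C^2$,
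$$
C_p(K)=\inf\{\|T_m\|_p:\ K\subset K(m)\},
$$
where $m$ runs over the symbols in all dimensions. The infimum is the same if $m$ is required to be homogeneous and continuous off the origin.
\end{theorem}

Part (i) rests on Bourgain's separation of frequencies, which has also been applied to odd symbols, in \cite{GMSS} and \cite[Lemma 2.3]{BO2}. For part (ii) we combine the L\'evy process method of Ba\~nuelos and Bogdan \cite{BB} with the conformal invariance of the Cauchy distribution.

For even symbols there is an explicit consequence. Let $\rho(m)=\min_{\lambda\in\C}\|m-\lambda\|_\infty$ be the radius of the smallest disc containing the essential range of $m$.

\begin{corollary}\label{radius}
If $m$ is even and homogeneous, then $\|T_m\|_p\ge(p^*-1)\rho(m)$.
\end{corollary}

The two-point argument of \cite{GMSS,Y} gives this with half the diameter of the range in place of $\rho(m)$. We shall see that the radius is the exact quantity.

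We turn to second order Riesz transforms. For a \emph{complex} symmetric $d\times d$ matrix $\A=(a_{jk})$, $d\ge2$, the operator $\SA=-\sum a_{jk}R_jR_k$ has the symbol
$$
m_\A(\xi)=|\xi|^{-2}\sum_{j,k=1}^d a_{jk}\xi_j\xi_k .
$$
In general $\A$ cannot be diagonalized by a rotation of $\R^d$, and the sharp upper bounds of \cite{BO,Y} do not apply. The basic example is the Beurling--Ahlfors operator $\mathcal B$, with symbol $(\xi_1-i\xi_2)^2/|\xi|^2$. Iwaniec's conjecture that $\|\mathcal B\|_p=p^*-1$ was proved in \cite{A}. The next theorem contains this result and the equality in Theorem \ref{old}.

\begin{theorem}\label{Riesz}
Let $\lambda\in\C$ and $r>0$, and suppose that $|m_\A-\lambda|\le r$. Then
\begin{equation}\label{upper}
\|\SA\|_p\le C_{p,|\lambda|-r,|\lambda|+r},\qquad 1<p<\infty.
\end{equation}
Equality holds if $\lambda\ne0$ and $m_\A$ takes both values $\lambda\pm r\lambda/|\lambda|$. It also holds if $\lambda=0$ and $r=\rho(m_\A)$.
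\end{theorem}

The two statements on equality follow from \eqref{upper} together with Theorem \ref{main} and Corollary \ref{radius}, respectively.

\begin{corollary}\label{cor}
Let $1<p<\infty$.

{\rm(i)} For every complex symmetric matrix $\A$,
$$\min_{\lambda\in\C}\|\SA-\lambda I\|_p=(p^*-1)\rho(m_\A).$$

{\rm(ii)} For every $\lambda\in\C$ we have $\|\mathcal B+\lambda I\|_p=C_{p,|\lambda|-1,|\lambda|+1}$. In particular, Choi's constant is the best one in
$$
\|\partial_1u\|_p\le c_p\|\partial_1u+i\partial_2u\|_p,\qquad u\in C_c^\infty(\R^2;\C).
$$

{\rm(iii)} If $A\subset\C$ contains $b$ and $B$ and lies in the closed disc with diameter $[b,B]$, then $C_p(A)=C_{p,b,B}$.
\end{corollary}

Here (i) combines Corollary \ref{radius} with \eqref{upper} for the centered smallest disc. Part (ii) holds because the symbol of $\mathcal B$ fills the unit circle, and $2\partial_1=(\mathcal B+I)(\partial_1+i\partial_2)$. For (iii), apply \eqref{lower} and \eqref{upper} to $\frac{B-b}2\mathcal B+\frac{B+b}2I$.

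The main difficulty in Theorem \ref{Riesz} is the case $\lambda\neq0$. It is resolved by a pointwise inequality for Burkholder's function \cite{Bu2}
$$
U(x,y)=\big(|y|-(p-1)|x|\big)\big(|x|+|y|\big)^{p-1},\qquad p>2.
$$
Although the constant below is defined through real martingales, the inequality holds for vectors.

\begin{theorem}\label{major}
For $p>2$ and $\lambda>0$ there are $\kappa\in[0,1)$ and $\gamma>0$ such that, for all vectors $X,Y$ in a Hilbert space,
\begin{equation}\label{maj}
|Y+\lambda X|^p-C_{p,\lambda-1,\lambda+1}^p|X|^p\le\gamma\,U(X-\kappa Y,\,Y-\kappa X).
\end{equation}
\end{theorem}

We note two consequences for the L\'evy multipliers considered in \cite{BO}. By \cite{Y}, their norms are at most $C_p(A)$ when the modulating functions take values in $A$. So by Corollary \ref{cor}(iii), the bound $C_{p,b,B}$ of \cite{BO} persists when $[b,B]$ is enlarged to the disc with that diameter. Next, for $\emptyset\ne J\subsetneq\{1,\dots,d\}$ consider the non-homogeneous symbol
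$$
m(\xi)=\frac{\sum_{j\in J}\ln(1+\xi_j^{-2})}{\sum_{j=1}^d\ln(1+\xi_j^{-2})},
$$
for which \cite{BO} proves $\|T_m\|_p\le c_p$ and leaves equality open. If no coordinate of $\omega$ vanishes, then $m(\xi+t\omega)\to\sum_{j\in J}\omega_j^{-2}/\sum_{j=1}^d\omega_j^{-2}$ as $t\to\pm\infty$. These limits fill $(0,1)$, so \eqref{lower} gives $\|T_m\|_p=c_p$.

Theorem \ref{main} and Corollary \ref{radius} are proved in \S2, and Theorem \ref{major} in \S3. In \S4 we deduce \eqref{upper} and state the question that remains open.

\section{Proof of Theorem \ref{main} and Corollary \ref{radius}}

\emph{Step 1. The lower bound.} We use de Leeuw's theorem in the following form; see \cite{L} and \cite[Theorem B.2.1]{EG}. If $m_0$ is bounded and continuous on $\R^d$ and $\omega^1,\dots,\omega^N\in\R^d$, then the multiplier $\ell\mapsto m_0(\sum_k\ell_k\omega^k)$, $\ell\in\mathbb Z^N$, has norm at most $\|T_{m_0}\|_p$ on $L^p(\T^N)$.

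Assume $\|T_m\|_p<\infty$, and let $m_0$ be the convolution of $m$ with a smooth probability density. Translating a symbol preserves its norm, so $\|T_{m_0}\|_p\le\|T_m\|_p$. Let $v=((a_k,b_k))_{k=1}^N$ consist of limit pairs, with associated sequences $(\omega^k_n)_n$. For a trigonometric polynomial $f$ of mean zero,
\begin{equation}\label{deleeuw}
\Big\|\sum_{\ell\ne0}m_0\big(\ell_1\omega^1_{n_1}+\dots+\ell_N\omega^N_{n_N}\big)\widehat f(\ell)e^{i\langle\ell,\theta\rangle}\Big\|_p\le\|T_m\|_p\|f\|_p.
\end{equation}
Let $n_N\to\infty$, then $n_{N-1}\to\infty$, and so on. Suppose that $\ell_k$ is the last nonzero coordinate of $\ell$. The corresponding value of $m_0$ does not depend on $n_{k+1},\dots,n_N$. By the weak$^*$ convergence, as $n_k\to\infty$ with $n_1,\dots,n_{k-1}$ fixed, it tends to $a_k$ if $\ell_k>0$ and to $b_k$ if $\ell_k<0$. Hence the left side of \eqref{deleeuw} tends to $\|v*f\|_p$. By the M. Riesz theorem and density, the resulting inequality extends to all $f\in L^p(\T^N)$ of mean zero. This proves \eqref{lower}.

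Now let $m$ be homogeneous and let $\pm\omega\ne0$ be Lebesgue points of $m$. For $j\geq1$,
$$m(\xi\pm jn\omega)=m\big(\pm\omega+\xi/(jn)\big)\longrightarrow m(\pm\omega)\qquad\text{in }L^1_{\rm loc}(\mathrm d\xi)$$
as $n\to\infty$. Thus $(m(\omega),m(-\omega))$ is a limit pair for almost every $\omega$, and (i) follows.
\bigskip

\emph{Step 2. A Cauchy random walk on the torus.} We prove (ii). If $\xi_j\ge0$ and $\sum\xi_j=1$, then $(m_K(\xi),m_K(-\xi))=\sum\xi_j(a_j,b_j)$. Since $m_K$ is continuous off the origin,
\begin{equation}\label{hull}
\operatorname{conv}K\subset K(m_K).
\end{equation}
So it suffices to show that $\|T_{m_K}\|_p\le C_p(K)$.

Fix $\delta>0$ and $N=nd$. Let $j(k)\in\{1,\dots,d\}$ be congruent to $k$ modulo $d$, let $e_1,\dots,e_d$ be the standard basis of $\R^d$, and put
$$
Z=\sum_{k=1}^N\delta\tan(\theta_k/2)\,e_{j(k)},\qquad v=\big((a_{j(k)},b_{j(k)})\big)_{k=1}^N.
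$$
The function $\delta\tan(\theta/2)$ is the boundary value, at $z=e^{i\theta}$, of the map $i\delta(1-z)/(1+z)$ of the disc onto the upper half-plane. Hence $\exp(it\delta\tan(\theta/2))$ has mean $e^{-\delta|t|}$, and all its nonzero frequencies have the sign of $t$.

Write $q_j=e^{-2\delta|\xi_j|}$, and let $c_j(\xi)$ be $a_j$ if $\xi_j>0$ and $b_j$ otherwise. It follows that the transform by $v$ multiplies the $k$th martingale difference of $e^{i\langle\xi,Z\rangle}$ by $c_{j(k)}(\xi)$. The squared $L^2$ norm of this difference is $(1-q_{j(k)})\prod_{l>k}q_{j(l)}$.

Take Schwartz functions $u,w$ on $\R^d$, and set $f_x=u(x+Z)-\E u(x+Z)$. By Plancherel's theorem and the orthogonality of martingale differences,
$$
\int_{\R^d}\E\big[(v*f_x)\,\overline{w(x+Z)}\big]\,\mathrm dx=\int_{\R^d}T_{m_{\delta,n}}u\cdot\overline w\,\mathrm dx,
$$
where
$$
m_{\delta,n}(\xi)=\frac{1-(q_1\cdots q_d)^n}{1-q_1\cdots q_d}\sum_{j=1}^dc_j(\xi)(1-q_j)q_{j+1}\cdots q_d.
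$$
By H\"older's inequality and Fubini's theorem, the modulus of the left side is at most
$$C_p(K)\big(\|u\|_p+\|\E u(\cdot+Z)\|_p\big)\|w\|_{p'}.$$
The coordinates of $Z$ are independent Cauchy variables of scale $n\delta$, so $\|\E u(\cdot+Z)\|_p\to0$ as $n\to\infty$. The symbols $m_{\delta,n}$ are uniformly bounded, and they tend to $m_K$ pointwise if we let $n\to\infty$ and then $\delta\to0$. This proves (ii).
\bigskip

\emph{Step 3. Arbitrary compact sets.} Let $E\subset\C^2$ be a finite set whose convex hull contains the unit ball. There is a homogeneous symbol $m$ on $\R^2$, smooth off the origin, with $E\subset K(m)$. Hence $C_p(E)<\infty$ by (i) and Mikhlin's theorem. Given a compact set $K$, choose a finite $\e$-net $K_0\subset K$ and put $K_1=K_0+\e E$. Then $K\subset\operatorname{conv}K_1\subset K(m_{K_1})$ by \eqref{hull}, and
$$\|T_{m_{K_1}}\|_p=C_p(K_1)\le C_p(K)+\e C_p(E).$$
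Together with (i), this proves (iii).
\bigskip

\emph{Step 4. A family of test martingales.} The next lemma is a version of the extremal examples of Burkholder \cite{Bu} and Choi \cite{C}. It will be needed again in \S3.

\begin{lemma}\label{stair}
Let $h$ be a bounded complex random variable, and let $a$ be a random variable with values in a bounded set $A\subset\C$. Then
$$
\|ah-p\,\E(ah)\|_p\le C_p(A)\,\|h-p\,\E h\|_p.
$$
\end{lemma}

\begin{proof}
By the law of large numbers there is a bounded deterministic sequence $(a_n,h_n)\in A\times\C$ along which the Ces\`aro means of $h$, $ah$, $|h-p\E h|^p$ and $|ah-p\E(ah)|^p$ converge to the respective expectations. On $\{1,\dots,N\}$ with uniform measure, the functions
$$\mathbf 1_{\{n\}}-n^{-1}\mathbf 1_{\{1,\dots,n\}},\qquad n=N,N-1,\dots,1,$$
form a martingale difference sequence. Let $f$ and $g$ be their combinations with coefficients $n^{-1/p}h_n$ and $n^{-1/p}a_nh_n$. Then $\|g\|_p\le C_p(A)\|f\|_p$. Summation by parts gives
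$$
f(k)=k^{-1/p}h_k-\sum_{n=k}^Nn^{-1-1/p}h_n=k^{-1/p}(h_k-p\E h+\e_k)+O(N^{-1/p}),
$$
where $\e_k\to0$ does not depend on $N$. Therefore $(\log N)^{-1}\sum_{k\le N}|f(k)|^p$ tends to $\|h-p\E h\|_p^p$. The same holds for $g$, with $ah$ in place of $h$.
\end{proof}

To prove Corollary \ref{radius} we may assume that $p\ge2$ and $\rho=\rho(m)>0$. Let $A$ be the essential range of $m$. The center $\lambda$ of the smallest disc containing $A$ lies in the convex hull of the points of $A$ on the boundary of that disc. So there is a unimodular random variable $\zeta$ with $\E\zeta=0$ and $a=\lambda+\rho\zeta\in A$. Theorem \ref{main} and Lemma \ref{stair} with $h=\bar\zeta$ give
$$\|T_m\|_p\ge C_p(A)\ge\|\lambda\bar\zeta-(p-1)\rho\|_p\ge(p-1)\rho.$$

\section{Proof of Theorem \ref{major}}

All coefficients in \eqref{maj} are real, and two vectors span a real space of dimension at most two. So we may take the Hilbert space to be $\C$. For each $\kappa$ in a suitable interval we shall find the best majorization of the required form. We then choose $\kappa$ so that the points of equality produce an example as in Lemma \ref{stair}.
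\bigskip

\emph{Step 1. An extremal problem.} Write $P=p-1>1$ and
$$s=s(\kappa)=\frac{\kappa+\lambda}{1+\kappa\lambda}.$$
Since $s(0)>0$ and $s(1)=1$, the equation $s=P^2\kappa$ has a smallest root $\kappa_0$ in $(0,1)$. From now on $0\le\kappa\le\kappa_0$. Then $s\geq P^2\kappa$, with equality only at $\kappa_0$, and $P^2\kappa^2\le s\kappa<1$. For $x$ in the closed unit disc put
$$
F(x)=x+\kappa(1-|x|),\qquad G(x)=1-|x|+sx.
$$
Let $\mathcal P$ be the weakly compact set of probability measures $\nu$ on this disc with $\int|x|\,\mathrm d\nu=1/p$. For such measures $\int|F|\,\mathrm d\nu\ge(1-P\kappa)/p>0$, so we may define
\begin{equation}\label{ratio}
c=\max_{\nu\in\mathcal P}\frac{\int|G|^p\,\mathrm d\nu}{\int|F|^p\,\mathrm d\nu},\qquad V=|G|^p-c|F|^p.
\end{equation}
Then $\int V\mathrm d\nu\le0$ on $\mathcal P$. Testing with measures on one or two points, we see that $V\le0$ on $\{|x|=1/p\}$ and
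$$
\frac{V(x_1)}{1-p|x_1|}\le\frac{V(x_2)}{1-p|x_2|}\qquad\text{if }|x_1|<1/p<|x_2|.
$$
Let $\alpha$ be the supremum of the left side. It is positive, since at $x_1=-\kappa/(1+\kappa)$ we have $F=0$ and $G>0$. We obtain
\begin{equation}\label{line}
V(x)\le\alpha(1-p|x|),\qquad|x|\le1.
\end{equation}
By homogeneity and rotation invariance, this is equivalent to
\begin{equation}\label{homog}
|y+sx|^p-c|x+\kappa y|^p\le\alpha U(x,y),\qquad x,y\in\C.
\end{equation}

Call $x$ a \emph{contact point} if equality holds in \eqref{line}. Every maximizer in \eqref{ratio} is carried by the contact points. If $|x|=1$, then $U(x,y)=-P-(P^2-1)|y|+o(|y|)$ as $y\to0$, whereas the left side of \eqref{homog} is differentiable. So every contact point has $|x|<1$. At $(x,1-|x|)$ the function $U$ is then differentiable, with $\nabla_xU=-pPx$ and $\nabla_yU=p(1-P|x|)$. Equating the gradients of the two sides of \eqref{homog} and putting $\beta=\alpha/(1-s\kappa)>0$, we find that at every contact point
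\begin{align}
|G|^{p-2}G&=\beta\,(1-P|x|+P\kappa x),\label{eG}\\
c|F|^{p-2}F&=\beta\,\big(s(1-P|x|)+Px\big).\label{eF}
\end{align}
\smallskip

\emph{Step 2. Real contact points for $\kappa=\kappa_0$.} Put $z=P\kappa_0\in(0,1)$, so that $s=Pz$. Let $r^*=\min\{1,1/(P-z)\}>1/p$ and
$$
\Gamma(x)=\frac{(1-|x|+Pzx)^P}{1-P|x|+zx},\qquad -1/p\le x<r^*.
$$
By \eqref{eG}, all nonnegative contact points lie in $[0,r^*)$, and $\Gamma=\beta$ at every contact point in $[-1/p,r^*)$.

For $0\le r<r^*$ we have $G(r)\ge1-(P-z)r>0$, and therefore
$$
(\log\Gamma)'(r)=\frac{P-z}{1-(P-z)r}-\frac{P(1-Pz)}{G(r)}\ge\frac{(P^2-1)z}{G(r)}>0.
$$
For $0<r\le1/p$, the numbers $\tau_1=Pzr/(1-r)$ and $\tau_2=zr/(1-Pr)$ satisfy $0<\tau_2\le\tau_1\le z$, so
$$
\frac{\Gamma(r)}{\Gamma(-r)}=\Big(\frac{1+\tau_1}{1-\tau_1}\Big)^P\,\frac{1-\tau_2}{1+\tau_2}>1.
$$
We draw three conclusions for $\kappa=\kappa_0$.
\begin{itemize}
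\item[(a)] There is at most one nonnegative contact point.
\item[(b)] If there is a contact point in $[1/p,1)$, there is none in $[-1/p,0)$.
\item[(c)] We have $c>P^p$, and no contact point has modulus $1/p$.
\end{itemize}
To see (c), note that $|G|=P|F|>0$ on the circle $|x|=1/p$. Thus $c\ge P^p$, and equality would make both $\pm1/p$ contact points, contrary to (b).
\bigskip

\emph{Step 3. For every $\kappa\in[0,\kappa_0]$, all contact points are real.} Suppose that $x=re^{i\theta}$ is a nonreal contact point. Then $F(x),G(x)\ne0$. Since $1$ and $x$ are linearly independent over $\R$, we may compare coefficients in \eqref{eG} and \eqref{eF}:
\begin{equation}\label{coef}
s|G|^{p-2}=\beta P\kappa,\qquad(1-r)|G|^{p-2}=\beta(1-Pr),\qquad c|F|^{p-2}=\beta P.
\end{equation}
Hence $\kappa>0$, $1-Pr>0$ and
$$P\kappa(1-r)=s(1-Pr)\ge P^2\kappa(1-Pr).$$
This means that $r\ge1/p$, with equality only if $\kappa=\kappa_0$. By (c) we get $r>1/p$, and so
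$$
0>V(x)=\beta P\kappa\Big(\frac{|G|^2}s-\frac{|F|^2}\kappa\Big).
$$
On the circle of radius $r$, the functions $|G|^2$ and $|F|^2$ are affine in $\tau=2r(1-r)\cos\theta$, with slopes $s$ and $\kappa$. By \eqref{line}, $V$ has an interior maximum in $\tau$ at our point. But \eqref{coef} and the last display give
$$
\frac{\mathrm d^2V}{\mathrm d\tau^2}=\frac{p(p-2)}4\,\beta P\kappa\Big(\frac s{|G|^2}-\frac\kappa{|F|^2}\Big)>0,
$$
a contradiction.
\bigskip

\emph{Step 4. For $\kappa=\kappa_0$, every maximizer $\nu$ has $\int x\,\mathrm d\nu\le0$.} This is clear unless there is a contact point $r_+>0$. In that case all other contact points are negative, by (a). Moreover $r_+<1/p$: otherwise, by (b) and (c), $\nu$ would be carried by $\{|x|>1/p\}$. We claim that every negative contact point $-r_-$ satisfies
\begin{equation}\label{claim}
p-\frac1{r_-}\le\frac1{r_+}-p.
\end{equation}
Granting this, we have $1-p|x|\ge(1/r_+-p)x$ at all contact points. Integration with respect to $\nu$ then gives the assertion.

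Suppose that \eqref{claim} fails, and define $t_\pm$ by
$$1/r_+-p=(1+z)t_+,\qquad p-1/r_-=(1-z)t_-.$$
Then $t_->t_+>0$. At $x=\pm r_\pm$ put $w=(1\pm z)r_\pm$. Direct substitution gives
\begin{align*}
G&=w(P\pm t_\pm),& 1-P|x|+zx&=w(1\pm t_\pm),\\
PF&=\pm w(P+zt_\pm),& s(1-P|x|)+Px&=\pm Pw(1+zt_\pm).
\end{align*}
By \eqref{eG}, $P-t_-$ and $1-t_-$ have the same sign, so either $t_-<1$ or $t_->P$. Dividing \eqref{eF} by \eqref{eG} at both points, we get
\begin{equation}\label{two}
\frac c{P^p}=\Big(\frac{P+t_+}{P+zt_+}\Big)^P\frac{1+zt_+}{1+t_+}=\Big|\frac{P-t_-}{P+zt_-}\Big|^P\frac{1+zt_-}{|1-t_-|}.
\end{equation}

Assume first that $t_->P$. Since $r_-<1$, we have $(1-z)t_-<P$, that is, $t_--P<zt_-$. Hence
$$
\frac c{P^p}=\Big(\frac{t_--P}{P+zt_-}\Big)^{P-1}\cdot\frac{t_--P}{t_--1}\cdot\frac{1+zt_-}{P+zt_-}<1,
$$
which contradicts (c).

Assume next that $t_-<1$. For $t>-1$ let $\chi(t)=P\log(P+t)-\log(1+t)$, so that
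$$\chi'(t)=\frac{(P-1)t}{(P+t)(1+t)}.$$
This formula shows that $\chi(-t)>\chi(t)$ for $0<t<1$. It also shows that $t\chi'(t)$ increases on $(0,\infty)$, and hence so does $\chi(t)-\chi(zt)$. Therefore
$$\chi(-t_-)-\chi(zt_-)>\chi(t_-)-\chi(zt_-)>\chi(t_+)-\chi(zt_+),$$
which contradicts \eqref{two}. This proves \eqref{claim}.
\bigskip

\emph{Step 5. The choice of $\kappa$.} For $\kappa=0$ we have $V(-r)<V(r)$ when $0<r<1$. So there are no negative contact points, and every maximizer has positive mean.

Consider the set of $\kappa\in[0,\kappa_0]$ admitting a maximizer of mean $\ge0$, and the set of those admitting one of mean $\le0$. Both are closed, because the ratio in \eqref{ratio} is continuous on the compact space $[0,\kappa_0]\times\mathcal P$. They cover $[0,\kappa_0]$ by Step 3, the first contains $0$, and the second contains $\kappa_0$. Hence they have a common point $\kappa$. The maximizers form a convex set, so for this $\kappa$ there is a maximizer $\nu$ on $[-1,1]$ with
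$$\int x\,\mathrm d\nu=0,\qquad\int|x|\,\mathrm d\nu=1/p.$$

On the probability space $([-1,1],\nu)$ let $h=x-\kappa|x|$, and let $a=\lambda-1$ for $x\geq0$ and $a=\lambda+1$ for $x<0$. Then $ah=(\kappa+\lambda)x-(1+\kappa\lambda)|x|$, so
$$h-p\E h=F,\qquad ah-p\E(ah)=(1+\kappa\lambda)G.$$
Lemma \ref{stair} gives $(1+\kappa\lambda)^pc\le C_{p,\lambda-1,\lambda+1}^p$. Finally, put $x=X-\kappa Y$ and $y=Y-\kappa X$ in \eqref{homog}. Since
$$x+\kappa y=(1-\kappa^2)X,\qquad(1+\kappa\lambda)(y+sx)=(1-\kappa^2)(Y+\lambda X),$$
we obtain \eqref{maj} with $\gamma=\alpha(1+\kappa\lambda)^p(1-\kappa^2)^{-p}$.

\section{The upper bound in Theorem \ref{Riesz}}

We need the right side of \eqref{maj} to have a nonpositive integral. In the plane this is provided by the quasiconvexity theorem of \cite{A}, where extensions to differential forms are also announced. We require a version for systems and include its proof. It uses the obstacle decomposition by which Ouyang, Spector and Stockdale \cite{OSS} obtained their weak-type bound for the Riesz transforms; see \cite{BS} for weak-type bounds for second order transforms. The integral formula for $U$ used below is from Baernstein and Montgomery-Smith \cite{BMS}.

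\begin{lemma}\label{obstacle}
Let $\sigma$ be a positive definite real quadratic form on $\R^d$, and let $Q$ be an $n\times n$ matrix of complex quadratic forms such that $Q(\xi)/\sigma(\xi)$ is unitary for $\xi\in\R^d\setminus\{0\}$. Let $T$ be the multiplier $Q/\sigma$, acting on functions $\T^d\to\C^n$ of mean zero. Then $\int_{\T^d}U(Tf,f)\le0$ for $p>2$ and all smooth $f$ of mean zero.
\end{lemma}

\begin{proof}
We use the real inner product of $\C^n$. Let $L\ge0$ be the differential operator with symbol $\sigma$. Note that $TL$ is a homogeneous differential operator of order two. Fix $t>0$. The functional
$$\tfrac12\|L^{1/2}u\|_2^2+t\|u\|_1-\int\langle f,u\rangle$$
is convex and continuous on $H^1(\T^d;\C^n)$. It is coercive by Poincar\'e's inequality, since $\int f=0$. Let $u$ be a minimizer, $\Omega=\{u\ne0\}$ and $\mu=f-Lu$. Taking one-sided derivatives, we get
$$
\int\langle\mu,\varphi\rangle\le t\int_\Omega\langle u/|u|,\varphi\rangle+t\int_{\Omega^c}|\varphi|,\qquad\varphi\in H^1,
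$$
where the left side is at first a distributional pairing. Thus $\mu$ is a function with $|\mu|\le t$, and $\varphi=-u$ shows that $\mu=tu/|u|$ on $\Omega$. In particular $u\in H^2$, so its second derivatives vanish almost everywhere on $\{u=0\}$. Hence
\begin{equation}\label{off}
f=\mu\quad\text{and}\quad Tf=T\mu\qquad\text{a.e. on }\Omega^c.
\end{equation}

The function $(|u|^2+\e)^{1/2}$ is convex in $u$, so integration by parts gives
$$\int\big\langle Lu,\,u(|u|^2+\e)^{-1/2}\big\rangle\ge0.$$
Letting $\e\to0$ we find that $\int_\Omega|f|\ge t|\Omega|$. Also, $T$ is an isometry in $L^2$, so \eqref{off} implies
$$
\int_\Omega\big(|f|^2-|Tf|^2\big)=\int_\Omega\big(|\mu|^2-|T\mu|^2\big)\le t^2|\Omega|.
$$

Now let $U_t(x,y)=\big((|y|-t)^2-|x|^2\big)\mathbf 1_{\{|x|+|y|>t\}}$. This function is nonpositive when $|y|\le t$, and it never exceeds $(|y|-t)^2-|x|^2$. Since $|f|\le t$ on $\Omega^c$, we conclude that
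$$
\int U_t(Tf,f)\le\int_\Omega\big(|f|^2-|Tf|^2-2t|f|+t^2\big)\le0.
$$
It remains to apply Fubini's theorem and the elementary identity
\[
U(x,y)=\tfrac12p(p-1)(p-2)\int_0^\infty t^{p-3}U_t(x,y)\,\mathrm dt.\qedhere
\]
\end{proof}

The substitution in \eqref{maj} replaces a symbol $m$ by $(1-\kappa m)/(m-\kappa)$. For $m=m_\A$ this is in general not of the form allowed in Lemma \ref{obstacle}. We get around this by first dilating $m_\A$ to a unitary matrix with scalar real part.

\begin{lemma}\label{dilation}
Suppose that $|m_\A|\le1$. There are a unit vector $e\in\C^n$, for some $n$, and unitary $n\times n$ matrices $M(\xi)$, $\xi\neq0$, such that the entries of $|\xi|^2M(\xi)$ are quadratic forms and
$$M+M^*=2(\operatorname{Re}m_\A)I,\qquad e^*Me=m_\A.$$
\end{lemma}

\begin{proof}
For each real $\theta$, the Hermitian part of $e^{i\theta}\A$ is a real symmetric matrix, and it is at most $I$ by hypothesis. So the numerical radius of $\A$ on $\C^d$ is at most $1$. By Ando's theorem \cite{An}, this is equivalent to the existence of a Hermitian matrix $H$ with
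$$\begin{pmatrix}I+H&\A\\ \A^*&I-H\end{pmatrix}\ge0.$$
Write this as a Gram matrix and put $h(\xi)=\xi^*H\xi$. We obtain vectors $\eta,\zeta\in\C^{2d}$, depending linearly on $\xi\in\R^d$, with
$$|\eta|^2=|\xi|^2+h(\xi),\qquad|\zeta|^2=|\xi|^2-h(\xi),\qquad\eta^*\zeta=|\xi|^2m_\A(\xi).$$
Lagrange's identity gives
$$
|\xi|^4\big(1-|m_\A(\xi)|^2\big)=h(\xi)^2+\sum_{j<k}|\eta_j\zeta_k-\eta_k\zeta_j|^2.
$$
Hence $m_0^2+m_1^2+\dots+m_J^2=1$, where $m_0+im_1=m_\A$ and each $|\xi|^2m_j(\xi)$ is a real quadratic form. Choose pairwise anticommuting Hermitian matrices $\gamma_1,\dots,\gamma_J$ with $\gamma_j^2=I$, and a unit vector $e$ with $\gamma_1e=e$. Anticommutation gives $e^*\gamma_je=0$ for $j\ge2$. Then $M=m_0I+i\sum_{j=1}^Jm_j\gamma_j$ has all the stated properties.
\end{proof}

We can now prove \eqref{upper}. After multiplying $\A$ by a complex number and subtracting a multiple of $I$, the task is to show that
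\begin{equation}\label{goal}
\|\SA+\lambda I\|_p\le C_{p,\lambda-1,\lambda+1}\qquad\text{whenever }|m_\A|\le1\text{ and }\lambda\ge0.
\end{equation}
The case $p=2$ follows from Plancherel's theorem. By Theorem \ref{main}(ii) both sides are norms of multipliers, so they do not change when $p$ is replaced by $p'$, and they are continuous in $\lambda$. We may therefore assume that $p>2$ and $\lambda>0$.

Take $\kappa$ from Theorem \ref{major}, and $M$, $e$ from Lemma \ref{dilation}. For a smooth scalar function $f$ of mean zero on $\T^d$, put $X=fe$ and $Y=T_MX$. Then $X-\kappa Y=T(Y-\kappa X)$, where $T$ has the unitary symbol
$$
(I-\kappa M)(M-\kappa I)^{-1}=\frac{|\xi|^2\,(M^*-2\kappa I+\kappa^2M)}{|\xi|^2\,(1+\kappa^2-2\kappa\operatorname{Re}m_\A)}.
$$
The numerator is a matrix of quadratic forms. The denominator is a real quadratic form, not smaller than $(1-\kappa)^2|\xi|^2$. So Lemma \ref{obstacle} gives $\int U(X-\kappa Y,Y-\kappa X)\le0$. Integrating \eqref{maj}, we obtain
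$$
\|\SA f+\lambda f\|_{L^p(\T^d)}=\|e^*(Y+\lambda X)\|_{L^p(\T^d)}\le C_{p,\lambda-1,\lambda+1}\|f\|_{L^p(\T^d)}.
$$
Apply this to $f=\Delta\varphi$ with $\varphi\in C_c^\infty((-\pi,\pi)^d)$. For such $f$ we have $\SA f=\sum a_{jk}\partial_j\partial_k\varphi$ both on $\T^d$ and on $\R^d$. By dilation, the inequality holds on $\R^d$ for all $f\in\Delta C_c^\infty(\R^d)$. This class is dense in $L^p(\R^d)$, and \eqref{goal} follows.

\begin{remark}
Let $\A$ be any complex symmetric matrix, let $W$ be the range of $m_\A$, and let $\lambda$ be the center of the smallest disc containing $W$. We have proved that
$$
(p^*-1)\rho(m_\A)\le C_p(W)\le\|\SA\|_p\le(p^*-1)\rho(m_\A)+|\lambda|.
$$
So the martingale bound is always within $|\lambda|$ of the norm, uniformly in $p$ and $d$. It is exact in the equality cases of Theorem \ref{Riesz} and, by \cite{Y}, for diagonal matrices. We have not been able to decide whether $\|\SA\|_p=C_p(W)$ for every $\A$.
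\end{remark}

\end{document}
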